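\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corl}[theorem]{Corollary}
\newtheorem{exemp}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
\textbf{\Large Thresholds and Patterns for\\[2mm] Conformal Rigidity in Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

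\begin{abstract}
We determine, up to an additive constant, how much of the Laplacian spectrum must be tested to establish total conformal rigidity. A graph is \textit{$k$-conformally rigid} if no normalized reweighting of its edges increases the sum of its $k$ smallest nontrivial Laplacian eigenvalues or decreases the sum of its $k$ largest. Assump\c{c}\~ao, Coutinho and Godsil proved that this holds for every $k$ exactly when the graph is edge-rigid. We show that, for large graphs on $n$ vertices, the values $k\le (n-3)/2$ already force edge-rigidity. In the other direction, we use Hadamard matrices to obtain infinitely many graphs that are $k$-conformally rigid for all $k\le n/2-6$ but are not edge-rigid. We also prove that every finite pattern occurs: for any $F\subseteq\{1,\ldots,C\}$, some regular graph is $k$-conformally rigid for $k\le C$ precisely when $k\in F$. These results answer the three questions on $k$-conformal rigidity raised by those authors.
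\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge3$ vertices and adjacency matrix $A$, and $d_a$ is the degree of the vertex $a$. The Laplacian with edge weights $w\in\R^E$, and the adjoint of the map $w\mapsto\LL(w)$, are
\[
\LL(w):=\sum_{ab\in E}w_{ab}(e_a-e_b)(e_a-e_b)^T,
\qquad
\LL^*(X)_{ab}=X_{aa}+X_{bb}-2X_{ab}.
\]
We write $L:=\LL(\one)$ and $\Delta_E:=\{w\ge0:\one^Tw=|E|\}$. The \textit{nontrivial} eigenvalues of $\LL(w)$ are its eigenvalues on $\one^\perp$. For $k\in[n-1]$, let $S_k(w)$ be the sum of the $k$ largest of them and $s_k(w)$ the sum of the $k$ smallest.

\begin{defin}[\cite{ACG}]
The graph $G$ is \textit{upper $k$-conformally rigid} if $\one$ minimizes $S_k$ on $\Delta_E$, and \textit{lower $k$-conformally rigid} if $\one$ maximizes $s_k$ on $\Delta_E$. It is \textit{$k$-conformally rigid} if both hold, and \textit{totally conformally rigid} if both hold for every $k\in[n-1]$.
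\end{defin}

The case $k=1$ is due to Steinerberger and Thomas~\cite{ST}, who characterized it by edge-isometric spectral embeddings. Gouveia, Steinerberger and Thomas~\cite{GST} related these embeddings to $1$-walk-regularity and to symmetry, and Niu~\cite{Niu} developed the case $k=1$ further through subdifferentials. General $k$ was introduced by Assump\c{c}\~ao, Coutinho and Godsil~\cite{ACG}. They call $G$ \textit{edge-rigid} if $\LL^*$ sends every eigenprojector of $L$ to a constant vector, and their main theorem is the following.

\begin{theorem}[{\cite[Theorem 4.3]{ACG}}]\label{thm:ACG}
Total conformal rigidity and edge-rigidity are equivalent.
\end{theorem}

They also observe that upper $k$-conformal rigidity is the same as lower $(n-1-k)$-conformal rigidity, which follows from
\begin{equation}\label{eq:dual}
S_k(w)+s_{n-1-k}(w)=2|E|\qquad(w\in\Delta_E).
\end{equation}
Their paper ends with three questions about partial rigidity. Can $k$-conformal rigidity hold for all $k\le C$ and fail at $C+1$, for any given $C$? Can it hold at $k=2$ and fail at $k=1$? Does it suffice, in Theorem~\ref{thm:ACG}, to test the $k$ below some fixed proportion of $n$?

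By~\eqref{eq:dual}, the values $k\le(n-1)/2$ always suffice, so the real content of the third question is how far this range can be reduced. Our main result locates the threshold to within an additive constant.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item For all sufficiently large $n$, a graph on $n$ vertices is edge-rigid if and only if it is $k$-conformally rigid for every $k\le(n-3)/2$.
\item If there is a Hadamard matrix of order $m\ge4$, then there is a regular bipartite graph on $n=8(m-1)$ vertices that is $k$-conformally rigid for every $k\le n/2-6$ and is not edge-rigid.
\end{enumerate}
\end{theorem}

In particular, the optimal proportion is $1/2$. The first two questions are settled by the cases $F=[C]\subseteq[C+1]$ and $F=\{2\}\subseteq[2]$ of our second result.

\begin{theorem}\label{thm:patterns}
For every $C\ge1$ and every $F\subseteq[C]$, there is a regular graph $G$ such that, for $k\in[C]$, the graph $G$ is $k$-conformally rigid if and only if $k\in F$.
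\end{theorem}

The paper is organized as follows:
\begin{itemize}
\item In Section~\ref{sec:balanced}, we recall the dual criterion for $k$-conformal rigidity, and use it to control the spectral projectors lying between two rigid values of $k$.
\item In Section~\ref{sec:omit}, we combine this control with the integrality of the powers of $L$ to prove Theorem~\ref{thm:main}(a). We also show that a graph of maximum degree $\Delta$ is either edge-rigid or fails to be rigid for at least about $\log n/\log(4\Delta)$ values of $k$.
\item In Section~\ref{sec:hadamard}, we prove Theorem~\ref{thm:main}(b), and show that upper rigidity alone is insufficient even when it holds for all $k\le n-77$.
\item In Section~\ref{sec:patterns}, we prove Theorem~\ref{thm:patterns} by building a random walk with prescribed leading eigenfunctions and lifting it to a simple graph.
\end{itemize}

\section{Balanced optimizers}\label{sec:balanced}

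Let $\mu_1\ge\cdots\ge\mu_{n-1}>\mu_n=0$ be the eigenvalues of $L$, and let $E_\lambda$ be the orthogonal projector onto the $\lambda$-eigenspace. For a symmetric matrix $X$, put
\[
\osc(X):=\max_{e\in E}\LL^*(X)_e-\min_{e\in E}\LL^*(X)_e .
\]
This is a seminorm. We call $X$ \textit{balanced} if $\osc(X)=0$. The identity $I$ and the all-ones matrix $J$ are balanced, and $G$ is edge-rigid exactly when every $E_\lambda$ is balanced.

\begin{defin}
An \textit{upper $k$-optimizer} is a matrix of trace $k$ of the form
\[
\sum_{\lambda>\mu_k}E_\lambda+Y,\qquad 0\preceq Y\preceq E_{\mu_k}.
\]
A \textit{lower $k$-optimizer} is a matrix of trace $k$ of the form
\[
\sum_{0<\lambda<\mu_{n-k}}E_\lambda+Y,\qquad 0\preceq Y\preceq E_{\mu_{n-k}}.
\]
\end{defin}

By convention, $0$ is the only $0$-optimizer, and every graph is upper $0$-conformally rigid. Every graph is also upper $(n-1)$-conformally rigid, since $S_{n-1}=2|E|$ on $\Delta_E$.

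The next lemma is a form of the complementary slackness conditions in~\cite[Section 4]{ACG}, and a special case of the optimality conditions of Overton and Womersley~\cite{OW}. We include its short proof.

\begin{lemma}\label{lem:cert}
A graph is upper (respectively lower) $k$-conformally rigid if and only if it has a balanced upper (respectively lower) $k$-optimizer.
\end{lemma}
\begin{proof}
By Ky Fan's principle~\cite{Fan,OW}, $S_k(w)$ is the maximum of $\ip{\LL^*(X)}{w}$ over all $X$ with $0\preceq X\preceq I$ and $\tr X=k$. For $w=\one$, the maximizers are exactly the upper $k$-optimizers. If one of them, $X$, is balanced, then
\[
S_k(w)\ge\ip{\LL^*(X)}{w}=\ip{\LL^*(X)}{\one}=S_k(\one)\qquad(w\in\Delta_E).
\]
Conversely, if $\one$ minimizes $S_k$, the minimax theorem gives a feasible $X$ with
\[
|E|\min_e\LL^*(X)_e=S_k(\one)\ge\sum_e\LL^*(X)_e .
\]
Equality must hold, so $X$ is a balanced optimizer. The lower case follows from~\eqref{eq:dual} and the map $X\mapsto I-J/n-X$.
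\end{proof}

For $x\ge0$, define $P_x:=\sum_{\lambda>x}E_\lambda$. Each $E_\lambda$ with $\lambda>0$ is a difference of two of these projectors, and
\begin{equation}\label{eq:layer}
L^\ell=\int_0^{\mu_1}\ell x^{\ell-1}P_x\,dx\qquad(\ell\ge1).
\end{equation}

\begin{lemma}\label{lem:window}
Let $x\ge0$ and $r=\tr P_x$.
\begin{enumerate}[(1)]
\item If $G$ is upper $r$-conformally rigid, then $P_x$ is balanced.
\item Suppose that $k\le r\le k'$, and that $X$ and $X'$ are balanced upper $k$- and $k'$-optimizers. Put $c=(\mu_{k+1}+\cdots+\mu_{k'})/|E|$. Then
\[
X\preceq P_x\preceq X',\qquad \LL^*(X'-X)=c\one,\qquad \osc(P_x)\le c .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The only upper $r$-optimizer is $P_x$, which gives~(1). In~(2), the first claim is immediate from the form of the optimizers. The vector $\LL^*(X'-X)$ is constant and its entries sum to $\ip{L}{X'-X}=c|E|$. Finally, $\LL^*$ sends positive semidefinite matrices to nonnegative vectors, so $0\le\LL^*(P_x-X)\le c\one$.
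\end{proof}

\section{Omitting values of $k$}\label{sec:omit}

By Lemma~\ref{lem:window}, if rigidity fails only on a short interval of values of $k$, then every $P_x$ is nearly balanced. On the other hand, $\osc(L^\ell)$ is an integer. We first use this to show that a sparse graph cannot fail only a few times.

\begin{theorem}\label{thm:gap}
Suppose that $G$ is not edge-rigid, and let $b$ be the number of $k\in[n-1]$ for which $G$ is not upper $k$-conformally rigid. Then
\[
(b+1)\,\mu_1^{\,b+1}\ge|E| .
\]
\end{theorem}
\begin{proof}
Assume the inequality fails. Each $r\in\{0,\ldots,n-1\}$ lies between two rigid values that differ by at most $b+1$. Lemma~\ref{lem:window} therefore gives $\osc(P_x)\le(b+1)\mu_1/|E|$ for all $x$. By~\eqref{eq:layer},
\[
\osc(L^\ell)\le(b+1)\mu_1^{\ell+1}/|E|<1\qquad(1\le\ell\le b),
\]
so these powers of $L$ are balanced.

Choose edges $e,f$ for which the function $h(x)=\LL^*(P_x)_e-\LL^*(P_x)_f$ is not identically zero. By~\eqref{eq:layer}, $h$ is orthogonal on $[0,\mu_1]$ to every polynomial of degree less than $b$. It is constant on each interval between consecutive distinct eigenvalues, and by Lemma~\ref{lem:window}(1) it is nonzero on at most $b$ of these intervals. Hence some polynomial of degree less than $b$ has the sign of $h$ in the interior of each interval where $h\ne0$. This is a contradiction.
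\end{proof}

\begin{corl}\label{cor:sparse}
Let $G$ have maximum degree $\Delta$. If $G$ is $k$-conformally rigid for every $k\le K$, where $n-1-2K\le\log n/\log(4\Delta)$, then $G$ is edge-rigid.
\end{corl}
\begin{proof}
Otherwise $b+1\le n-1-2K$ by~\eqref{eq:dual}. Since $\mu_1\le2\Delta$ and $b+1\le 2^b$, we get $(b+1)\mu_1^{b+1}\le\frac12(4\Delta)^{b+1}\le n/2<|E|$.
\end{proof}

Dense graphs require a closer look at the first two powers of $L$. If $t_{ab}$ is the number of triangles containing the edge $ab$, then
\begin{equation}\label{eq:moments}
\LL^*(L)_{ab}=d_a+d_b+2,\qquad
\LL^*(L^2)_{ab}=d_a^2+d_b^2+3(d_a+d_b)-2t_{ab}.
\end{equation}

For the rest of this section, let $K=\lfloor(n-3)/2\rfloor$ and $K'=n-1-K$, and assume that $G$ is $k$-conformally rigid for all $k\le K$. Note that $K'-K$ is $2$ for odd $n$ and $3$ for even $n$. By~\eqref{eq:dual}, $G$ is upper $k$-conformally rigid whenever $k\le K$ or $k\ge K'$. Set
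\[
\Lambda=\mu_{K+1}-\mu_{K'},\qquad c=\frac{\mu_{K+1}+\cdots+\mu_{K'}}{|E|}.
\]
Since $(K+1)\mu_{K+1}\le2|E|$, we have
\begin{equation}\label{eq:c}
c\le\frac{3\mu_{K+1}}{|E|}\le\frac{12}{n-2}.
\end{equation}
By Lemma~\ref{lem:window}, $P_x$ is balanced for $x\notin[\mu_{K'},\mu_{K+1})$, and $\osc(P_x)\le c$ on that interval. All asymptotic estimates below are uniform in $G$.

\begin{lemma}\label{lem:degrees}
If $n$ is sufficiently large, then $L$ is balanced.
\end{lemma}
\begin{proof}
By~\eqref{eq:layer}, $\osc(L)\le c\Lambda$, and this is $O(1)$ because $\Lambda\le\mu_1\le n$. Suppose that $L$ is not balanced. Then $c\Lambda\ge1$, so $\Lambda\ge(n-2)/12$.

Let $o$ be a vertex of maximum degree $D_1$, and let $D_2\le D_1$ be the degree of one of its neighbours. Then $D_1\ge\mu_1/2\ge(n-2)/24$, and by~\eqref{eq:moments},
\begin{equation}\label{eq:sums}
d_a+d_b=D_1+D_2+O(1)\qquad(ab\in E).
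\end{equation}
A vertex is adjacent to at most three vertices of a shortest path, so the degrees along such a path sum to at most $3n$. With~\eqref{eq:sums}, this shows that $G$ has diameter $O(1)$. Let $V_1$ and $V_2$ be the sets of vertices at even and odd distance from $o$. Applying~\eqref{eq:sums} along shortest paths from $o$, we find that every vertex of $V_i$ has degree $D_i+O(1)$.

Let $\delta_1\ge\cdots\ge\delta_n$ be the degree sequence. The Hoffman--Wielandt inequality~\cite{HW}, applied to $L$ and the diagonal matrix $L+A$, gives
\[
\sum_{i=1}^n(\mu_i-\delta_i)^2\le\tr A^2\le n^2 .
\]
Thus $|\mu_i-\delta_i|\le n^{2/3}$ for all but at most $n^{2/3}$ indices. It follows that at least $n/2-o(n)$ vertices have degree at least $\mu_{K+1}-n^{2/3}$, and at least $n/2-o(n)$ have degree at most $\mu_{K'}+n^{2/3}$. As $\Lambda\ge(n-2)/12$, the former lie in $V_1$ and the latter in $V_2$. Therefore
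\[
D_1-D_2\ge n/13,\qquad |V_1|=n/2+o(n),\qquad |V_2|=n/2+o(n).
\]
An edge inside $V_1$ or $V_2$ would now contradict~\eqref{eq:sums}. Counting the edges from each side gives
\[
|V_1|\,(D_1+O(1))=|V_2|\,(D_2+O(1)).
\]
Hence $D_1-D_2=o(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
One direction is contained in Theorem~\ref{thm:ACG}. For the other, we keep the notation above. Every $E_\lambda$ with $\lambda\notin\{\mu_{K+1},\ldots,\mu_{K'}\}$ is balanced, and so are $I$ and $L$. If this set has at most two elements, interpolation shows that the remaining eigenprojectors are balanced too.

We may therefore assume that $n$ is even and $\mu_{K+1}>\mu_{K+2}>\mu_{K+3}$. By interpolation again, it is enough to show that $L^2$ is balanced. Since $d_a+d_b$ is constant on the edges, vertices joined by a walk of even length have equal degrees. So $G$ is regular or biregular bipartite, as in~\cite[Lemma 6.1]{ACG}. In the biregular bipartite case, $L^2$ is balanced by~\eqref{eq:moments}.

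Now let $G$ be $d$-regular. By~\eqref{eq:moments}, $\osc(L^2)$ is an even integer. The projector $E_{\mu_{K+2}}$ equals $P_{\mu_{K+3}}-P_{\mu_{K+2}}$. By Lemma~\ref{lem:window}(2), it lies between $0$ and $X'-X$, where $X$ and $X'$ are balanced upper $K$- and $K'$-optimizers. Thus $\osc(E_{\mu_{K+2}})\le c$. Expanding $(L-\mu_{K+1}I)(L-\mu_{K+3}I)$ in eigenprojectors, we obtain
\[
\osc(L^2)=(\mu_{K+1}-\mu_{K+2})(\mu_{K+2}-\mu_{K+3})\osc(E_{\mu_{K+2}})\le c\Lambda^2/4 .
\]
To bound $\Lambda$, we use $\sum_{i<n}(\mu_i-d)^2=d(n-d)$. For each of the $(n-2)/2$ indices $i\le K+1$, we have $\mu_i-\mu_{n-i}\ge\Lambda$, and so $(\mu_i-d)^2+(\mu_{n-i}-d)^2\ge\Lambda^2/2$. Hence
\[
\Lambda^2\le\frac{4d(n-d)}{n-2}.
\]
The same identity gives $\mu_{K+1}\le d+O(\sqrt n)$. Using~\eqref{eq:c} and $|E|=nd/2$, we conclude that
\[
\osc(L^2)\le\frac{6\mu_{K+1}(n-d)}{n(n-2)}\le\frac32+o(1)<2 .
\]
Thus $L^2$ is balanced.
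\end{proof}

\section{Graphs from Hadamard matrices}\label{sec:hadamard}

In this section, we construct graphs in which two eigenspaces fill all but eight dimensions and lie on opposite sides of the middle of the spectrum. Neither eigenprojector is balanced, but each becomes balanced when we subtract a positive semidefinite matrix of trace less than $2$.

Normalize a Hadamard matrix of order $m\ge4$ so that its first row and column consist of ones, and delete that row and column. What remains is a $\pm1$ matrix $H$ of order $q=m-1$ with
\[
H\one=H^T\one=-\one,\qquad HH^T=H^TH=mI-J .
\]
Let $R=J_4-2I_4$, and let $G$ be the bipartite graph on $n=8q$ vertices with biadjacency matrix
\[
N=\tfrac12(J+R\otimes H).
\]
Thus a row vertex $(i,x)$ is adjacent to a column vertex $(j,y)$ exactly when $R_{ij}=H_{xy}$. The matrix $N$ is the incidence matrix of a symmetric divisible design. Hadamard matrices are a standard source of such designs (see, for instance,~\cite{HKM}), and we claim no novelty for $N$ itself.

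\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $\Pi_s=J_s/s$, and put $T=(H+\Pi_q)/\sqrt m$. The identities for $H$ give $T\Pi_q=\Pi_qT=0$ and $TT^T=T^TT=I-\Pi_q$. Since $R/2=\Pi_4-(I-\Pi_4)$, we have
\[
N=d\,\Pi_4\otimes\Pi_q+(I-\Pi_4)\otimes\Pi_q+\sqrt m\,U,
\]
where $d=2q-1$ and $U=\frac12R\otimes T$. So the singular values of $N$ are $d$, $1$ and $\sqrt m$, with multiplicities $1$, $3$ and $4q-4$. As $d>\sqrt m>1$, the graph is connected and $d$-regular, with Laplacian spectrum
\[
0<(d-\sqrt m)^{(4q-4)}<(d-1)^{(3)}<(d+1)^{(3)}<(d+\sqrt m)^{(4q-4)}<2d .
\]

For a partial isometry $W$, define the orthogonal projectors
\[
\Phi^\pm(W)=\frac12\begin{pmatrix}WW^T&\pm W\\ \pm W^T&W^TW\end{pmatrix}.
\]
Then $E_{d\mp\sqrt m}=\Phi^\pm(U)$. Let $U_1=\Pi_4\otimes T$. This is the restriction of $U$ to a subspace of dimension $q-1$, so $\Phi^\pm(U_1)\preceq\Phi^\pm(U)$ and $\tr\Phi^\pm(U_1)=q-1$. All four projectors have constant diagonal.

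Consider an edge $ab$ with $a=(i,x)$ and $b=(j,y)$, and let $\varepsilon=R_{ij}=H_{xy}$. Then
\[
U_{ab}=\frac{1+\varepsilon/q}{2\sqrt m},\qquad (U_1)_{ab}=\frac{\varepsilon+1/q}{4\sqrt m}.
\]
Both signs $\varepsilon$ occur, so $\Phi^\pm(U)$ is not balanced and $G$ is not edge-rigid. However,
\[
\Big(U-\frac2qU_1\Big)_{ab}=\frac{1-1/q^2}{2\sqrt m}
\]
does not depend on the edge. Hence the matrices $Z^\pm=\Phi^\pm(U)-\frac2q\Phi^\pm(U_1)$ are balanced. They satisfy $0\preceq Z^\pm\preceq E_{d\mp\sqrt m}$, and their common trace is
\[
\tau=4q-4-\frac{2(q-1)}q>4q-6=\frac n2-6 .
\]
The projector $E_{2d}$ is also balanced, since its range is spanned by the $\pm1$ vector of the bipartition. For $1\le k\le n/2-6$, the matrices
\[
\frac k\tau Z^+\qquad\text{and}\qquad E_{2d}+\frac{k-1}\tau Z^-
\]
are therefore balanced lower and upper $k$-optimizers, respectively. Lemma~\ref{lem:cert} completes the proof.
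\end{proof}

Taking $m$ to be a power of $2$ gives an infinite family. By~\eqref{eq:dual}, each of these graphs fails to be $k$-conformally rigid for at most ten values of $k$. Thus the conclusion of Corollary~\ref{cor:sparse} cannot hold with a gap tending to infinity unless the degree is taken into account.

Theorem~\ref{thm:main}(a) tests both ends of the spectrum. If only upper rigidity is tested, almost every value of $k$ is needed.

\begin{exemp}\label{ex:onesided}
Take the Cayley graph on $\mathbb F_5^3$ generated by the nonzero multiples of $e_1$, $e_2$, $e_1+e_2$ and $e_3$. Replace each vertex by $s$ pairwise nonadjacent copies, so that $n=125s$.

The character of $\mathbb F_5^3$ indexed by $y$ gives the adjacency eigenvalue $s(5j-4)$, where $j$ counts the four directions orthogonal to $y$. So the only negative eigenvalue is $-4s$, with multiplicity $48$. The corresponding vectors $y$ are closed under nonzero scalar multiplication, so its eigenprojector has constant diagonal and equals $-12/n$ on every edge. The kernel of $A$ consists of the functions that sum to zero on each class of copies. Its projector has constant diagonal and vanishes on the edges.

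By Lemma~\ref{lem:cert}, the graph is upper $k$-conformally rigid for all $k\le48+(n-125)=n-77$. An edge in direction $e_1$ lies in $5s$ triangles, while an edge in direction $e_3$ lies in $3s$. By~\eqref{eq:moments}, the graph is not edge-rigid.
\end{exemp}

\section{Prescribed patterns}\label{sec:patterns}

To prove Theorem~\ref{thm:patterns}, we construct a regular graph with two types of edges, on each of which the leading eigenfunctions have increments of prescribed size. We start from a random walk on a product of hypercubes, which has the eigenfunctions we want together with some unwanted ones. The following estimate lets us remove the latter by averaging.

\begin{lemma}\label{lem:clt}
Fix coprime positive integers $a$ and $b$ with $a$ odd, and let $s=a^2+b^2$. Take two independent uniformly random vectors in $\{\pm1\}^m$, with coordinate sums $u$ and $v$, and let $\chi$ be the product of the coordinates of the second. Put
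\[
f=\frac{au+bv}{\sqrt{ms}},\qquad g=\frac{bu-av}{\sqrt{ms}}.
\]
For each $h\in\{g,\chi,\chi f,\chi g\}$, we have $\|\Ex[h\mid f]\|_2\to0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Regard $f$, $g$ and $\chi=(-1)^{(m-v)/2}$ as functions on the lattice of pairs $(u,v)$ with $u\equiv v\equiv m\pmod 2$. Let $p(u,v)$ be the probability of $(u,v)$, and set
\[
\gamma(u,v)=\frac2{\pi m}e^{-(u^2+v^2)/2m}=\frac2{\pi m}e^{-(f^2+g^2)/2}.
\]
By the local de Moivre--Laplace theorem~\cite[Ch.~VII]{Feller}, $p/\gamma\to1$ uniformly on $|u|,|v|\le\rho\sqrt m$, for each fixed $\rho$. The second moments of $f$ and $g$ are bounded under both $p$ and $\gamma$, so the tails are uniformly small. Hence
\begin{equation}\label{eq:l1}
\sum_{u,v}(1+|f|+|g|)\,|p-\gamma|\to0 .
\end{equation}

A level set of $f$ in the lattice is an arithmetic progression with difference $(2b,-2a)$. Along it, $g$ increases in steps of $2\sqrt{s/m}$, and $\chi$ alternates because $a$ is odd. The functions $e^{-y^2/2}$ and $ye^{-y^2/2}$ have bounded variation, so their alternating sums along any arithmetic progression are $O(1)$. The ordinary sum of $ye^{-y^2/2}$ is $O(1)$ as well, since it differs from the integral divided by the step by at most the total variation, and the integral is zero. For each of our four choices of $h$, the sum of $h\gamma$ over a level set is therefore
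\[
O\big(m^{-1}(1+|f|)e^{-f^2/2}\big).
\]
The values of $f$ are $2/\sqrt{ms}$ apart. Summing over them and using~\eqref{eq:l1}, we get $\|\Ex[h\mid f]\|_1\to0$. Since $\|\Ex[h\mid f]\|_4\le\|h\|_4=O(1)$, H\"older's inequality gives the claim.
\end{proof}

Fix $D\ge2$ and, for $i\in[D]$, coprime positive integers $a_i,b_i$ with $a_i$ odd and $b_i$ even. Write $s_i=a_i^2+b_i^2$. Let $M$ be large, and let $M_1,\ldots,M_D$ be integers in $[M,M+D]$. Give
\[
\widetilde\Omega=\prod_{i=1}^D\big(\{\pm1\}^{M_i}\times\{\pm1\}^{M_i}\big)
\]
the uniform probability measure. For the $i$-th pair of cubes, define $f_i$, $g_i$ and $\chi_i$ as in Lemma~\ref{lem:clt}, and let $\alpha_i$ be the product of the coordinates in its first cube. Because $a_i$ is odd and $b_i$ is even, $\alpha_i$ is a function of $f_i$. We write $\alpha_I$ and $\chi_{I}$ for the corresponding products over $I\subseteq[D]$.

Let $W$ be the transition matrix of the following walk on $\widetilde\Omega$. With probability $1/2$, it flips one uniformly random coordinate in the first cube of every pair, independently for different pairs. Otherwise it does the same in the second cube of every pair. Let $\Pi$ be the matrix that averages over the level sets of $(f_1,\ldots,f_D)$. Both matrices preserve
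\[
\Omega=\{\alpha_1=\cdots=\alpha_D\},
\]
and we define $Q$ to be the restriction of $\Pi W\Pi$ to $\Omega$. This matrix is symmetric, stochastic and rational.

If $Q_{xy}>0$, then one of the following holds:
\begin{equation}\label{eq:types}
\begin{aligned}
(f_i(x)-f_i(y))^2&=\frac{4a_i^2}{M_is_i}\quad\text{for all }i,\\
(f_i(x)-f_i(y))^2&=\frac{4b_i^2}{M_is_i}\quad\text{for all }i.
\end{aligned}
\end{equation}
Moreover, both cases occur.

\begin{lemma}\label{lem:spectrum}
For $M$ sufficiently large, the functions $1,f_1,\ldots,f_D$ are orthonormal for the uniform probability measure on $\Omega$, and $Qf_i=(1-1/M_i)f_i$. On their orthogonal complement, $Q$ has norm at most $1-3/(2M)$.
\end{lemma}
\begin{proof}
The multilinear monomials in the coordinates form an orthonormal eigenbasis of $W$. A monomial with degrees $j_i$ and $j_i'$ in the $i$-th pair of cubes has eigenvalue
\begin{equation}\label{eq:eig}
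\frac12\prod_i\Big(1-\frac{2j_i}{M_i}\Big)+\frac12\prod_i\Big(1-\frac{2j'_i}{M_i}\Big).
\end{equation}
Together with $\Pi f_i=f_i$, this gives $Qf_i=(1-1/M_i)f_i$. The indicator of $\Omega$ is $2^{1-D}\sum_{|I|\text{ even}}\alpha_I$, and each nonconstant term here is orthogonal to all polynomials of degree at most $2$. This proves orthonormality.

Define the \textit{defect} of a monomial to be
\[
\sum_i\big(\min(j_i,M_i-j_i)+\min(j_i',M_i-j'_i)\big).
\]
If the defect is at least $2$, then by Bernoulli's inequality the absolute value of~\eqref{eq:eig} is at most
\[
\beta:=\frac12+\frac12\Big(1-\frac2{M+D}\Big)^2=1-\frac{2-o(1)}M .
\]
A monomial of defect at most $1$ is $\alpha_I\chi_{I'}$, possibly multiplied by one coordinate. If $|I|+|I'|$ is odd, its eigenvalue has absolute value at most $1/M$. Let $\mathcal N$ be the span of the monomials of defect at most $1$ with $|I|+|I'|$ even. We have shown that $W$ has norm at most $\beta$ on $\mathcal N^\perp$.

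Let $\varphi$ be an eigenfunction of $Q$, orthogonal to $1,f_1,\ldots,f_D$, with eigenvalue $\theta\ne0$. Extend it by zero to $\widetilde\Omega$ and normalize it there. Then $\Pi\varphi=\varphi$ and $\theta=\ip{\varphi}{W\varphi}$. Since $\varphi$ is invariant under permutations of the coordinates in each cube, its projection onto $\mathcal N$ lies in the span of the orthonormal functions
\[
\psi=\alpha_I\chi_{I'}h,\qquad |I|+|I'|\text{ even},\quad h\in\{1,f_1,g_1,\ldots,f_D,g_D\}.
\]
The number of these functions depends only on $D$.

If $I'=\emptyset$ and $h\in\{1,f_1,\ldots,f_D\}$, then $\psi=h$ on $\Omega$, and $\ip{\varphi}{\psi}=0$. In every other case, write $\psi$ as a product of $D$ independent factors of norm $1$, one for each pair of cubes. At least one factor is, up to multiplication by $\alpha_i$, one of $g_i,\chi_i,\chi_if_i,\chi_ig_i$. By independence, $\Pi$ acts on each factor separately, so Lemma~\ref{lem:clt} gives $\|\Pi\psi\|=o(1)$. Hence $\ip{\varphi}{\psi}=\ip{\varphi}{\Pi\psi}=o(1)$.

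The projection of $\varphi$ onto $\mathcal N$ thus has squared norm $\eta=o(1)$, uniformly in $\varphi$. For large $M$, it follows that
\[
|\theta|\le\eta+(1-\eta)\beta=1-(1-\eta)\frac{2-o(1)}M\le1-\frac3{2M}.\qedhere
\]
\end{proof}

To pass from a walk to a simple graph, we use the usual point--line incidence relation of an affine plane.

\begin{lemma}\label{lem:lift}
Let $B$ be a symmetric stochastic rational matrix with zero diagonal, indexed by a finite set $\Gamma$. There is a regular simple graph, of some degree $d$, whose vertices are partitioned into fibres of equal size indexed by $\Gamma$, such that:
\begin{enumerate}[(1)]
\item some edge joins the fibres over $x$ and $y$ if and only if $B_{xy}>0$;
\item $A/d$ acts as $B$ on the functions that are constant on fibres, and has norm at most $1/2$ on their orthogonal complement.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a positive integer $\ell$ for which $\ell B$ is integral, and a prime $p>\max(\ell,4)$. On $\Gamma\times\mathbb F_p^2$, join $(x,z)$ to $(y,z')$ when
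\[
z_1z_1'+z_2+z_2'\in\{1,\ldots,\ell B_{xy}\}.
\]
Each vertex over $x$ has $p\ell B_{xy}$ neighbours over $y$. This gives $d=p\ell$, statement~(1), and the first half of~(2).

Let $N_t$ be the $0/1$ matrix of the relation $z_1z_1'+z_2+z_2'=t$. Then $N_tN_t^T=pI+J-J'$, where $J'\succeq0$ is the $0/1$ matrix of the relation $z_1=z_1'$. So $N_t$ has norm at most $\sqrt p$ on $\one^\perp$. If $\varphi=(\varphi_x)_{x\in\Gamma}$ sums to zero on every fibre, then
\[
|\varphi^TA\varphi|\le\sqrt p\sum_{x,y}\ell B_{xy}\|\varphi_x\|\,\|\varphi_y\|\le\ell\sqrt p\,\|\varphi\|^2\le\frac d2\|\varphi\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
We first choose the parameters. Let $D=C+1$, and cut $[D]$ into consecutive blocks, ending a block at each element of $[D]\setminus F$. In each block with at least two elements, give the first element the target $1/2$ and the last the target $-1/2$. Give all other elements of $[D]$ the target $0$.

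The numbers $(a^2-b^2)/(a^2+b^2)$, with $a$ odd and $b\ge2$ a power of $2$, are dense in $(-1,1)$. We can therefore choose the pairs $(a_i,b_i)$ successively so that
\[
r_i:=\frac{a_i^2-b_i^2}{s_i}
\]
is within $1/(4D)$ of its target, and so that no partial sum $r_1+\cdots+r_k$ is zero.

For $k\in F$, suppose that $k$ is the $t$-th element of its block. Let $I_k$ consist of all earlier blocks together with the last $t$ elements of this block. Then $|I_k|=k$. The targets sum to $1/2$ on $[k]$ and to $-1/2$ on $I_k$.

Put $M_i=M+D-j$ when $i$ lies in the $j$-th block. Since $M/M_i\to1$, for large $M$ we have
\begin{equation}\label{eq:signs}
\sum_{i\le k}\frac{r_i}{M_i}\ne0\quad(k\in[D]),\qquad
\sum_{i\le k}\frac{r_i}{M_i}>0>\sum_{i\in I_k}\frac{r_i}{M_i}\quad(k\in F).
\end{equation}
Fix $M>C+3$ for which~\eqref{eq:signs} and Lemma~\ref{lem:spectrum} hold.

Next we construct the graph. Let $O$ be the Kneser graph of the $(M-1)$-subsets of a $(2M-1)$-set. It is $M$-regular and edge-transitive, with eigenvalues $(-1)^j(M-j)$ for $0\le j<M$. The eigenvalue $M$ is simple, and $-(M-1)$ has multiplicity $2M-2$ (see~\cite[Section 9.4]{GR}). Let $G$ be obtained by applying Lemma~\ref{lem:lift} to
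\[
B=Q\otimes A(O)/M .
\]
We regard functions on $\Omega$ or on $V(O)$ as functions on $V(G)$. Multiplying the eigenvalues of the two factors of $B$, and using Lemmas~\ref{lem:spectrum} and~\ref{lem:lift}, we obtain the following facts.
\begin{itemize}
\item The eigenvalue $1$ of $A/d$ is simple, so $G$ is connected.
\item The next $D$ eigenvalues are $1-1/M_1\ge\cdots\ge1-1/M_D$, with orthonormal eigenvectors $f_i/\sqrt n$. All remaining eigenvalues are at most $1-3/(2M)$, and so are strictly smaller.
\item The least eigenvalue is $-(1-1/M)$. Its eigenspace is the $-(M-1)$-eigenspace of $O$.
\end{itemize}

Every edge of $G$ lies over an edge of $O$, and $O$ is edge-transitive. Hence $E_{\mu_1}$ is balanced. For $k\le C$, the matrix $\frac{k}{2M-2}E_{\mu_1}$ is a balanced upper $k$-optimizer, so $G$ is upper $k$-conformally rigid.

It remains to decide lower rigidity. The blocks of $[D]$ correspond, in order, to the lowest nontrivial eigenspaces of $L$. For $\xi\in[0,1]^D$, put
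\[
Z(\xi)=\frac1n\sum_{i=1}^D\xi_if_if_i^T .
\]
By~\eqref{eq:types}, $\LL^*(Z(\xi))$ is constant on each of the two types of edges, and the difference between its two values is $\frac4n\sum_i\xi_ir_i/M_i$. So $Z(\xi)$ is balanced if and only if this sum is zero.

If $k\in[C]\setminus F$, then $k$ ends a block, and the only lower $k$-optimizer is $Z(\one_{[k]})$. By~\eqref{eq:signs}, it is not balanced. If $k\in F$, then $Z(\one_{[k]})$ and $Z(\one_{I_k})$ are both lower $k$-optimizers, and by~\eqref{eq:signs} some convex combination of them is balanced. By Lemma~\ref{lem:cert}, for $k\in[C]$ the graph is lower $k$-conformally rigid exactly when $k\in F$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Let $\kappa(n)$ be the least $K$ such that every connected graph on $n$ vertices that is $k$-conformally rigid for all $k\le K$ is totally conformally rigid. Theorems~\ref{thm:ACG} and~\ref{thm:main} give the following.

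\begin{corl}
For all sufficiently large $n$, we have $\kappa(n)\le\lfloor(n-3)/2\rfloor$. If, in addition, $n=8(m-1)$ with $m$ the order of a Hadamard matrix, then
\[
\frac n2-5\le\kappa(n)\le\frac n2-2 .
\]
In particular, $\limsup_{n\to\infty}\kappa(n)/n=1/2$.
\hfill$\blacksquare$
\end{corl}

Theorem~\ref{thm:patterns} shows that, when the order of the graph is unrestricted, there are no implications at all among finitely many of the conditions of $k$-conformal rigidity.

We have not determined the exact additive constant in the corollary, and our lower bound applies only to the stated orders. Is $\kappa(n)=n/2-5$ for all large $n$ of this form? Is $\kappa(n)=n/2-o(n)$ for every $n$? It would also be interesting to know whether the logarithmic gap in Corollary~\ref{cor:sparse} is best possible for graphs of bounded degree.

\end{document}
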